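\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\ra}{\rightarrow}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\mt}{\mathcal}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Thin sets and random walks]{Thin sets and random walks on the rational points of semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jouve proved that a random walk on a coset of $SL(n,\Z[1/\mt{P}])$ has, up to an exponentially small probability, a characteristic polynomial with maximal Galois group and no square entry, provided a positive density of primes is left outside $\mt{P}$. We remove the restriction on $\mt{P}$, with no moment or symmetry condition on the steps, and we make both constants in the estimate uniform in the walk. The result holds for all thin sets defined by ramified covers of a semisimple group over a finitely generated field of characteristic zero. We prove that a fibre product of boundedly many generic translates of such a cover dominates a variety of general type. We then apply the Bombieri--Lang statement over $\Q$, which we quote from a recent preprint of OpenAI.
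\end{abstract}

\maketitle

\section*{Introduction and statement of the results}

A long random product of rational matrices should have no arithmetic peculiarity beyond those forced by the group containing it. Rivin~\cite{Ri} and Kowalski~\cite[Chap.~7]{Ko} made this precise for $SL(n,\Z)$ and $Sp(2g,\Z)$. Jouve~\cite[Th.~1 and Th.~17]{J} treated cosets of spinorial kernels in integral orthogonal groups, and cosets of $SL(n,\Z[1/\mt{P}])$, where $\mt{P}$ is a set of primes whose complement has positive density. He showed that the probability of a small Galois group, or of a square entry, decays exponentially. His walks may have infinitely many possible steps. Their law is symmetric and generates the whole group, and the rate of decay depends on it.

For finitely generated groups the theory has since gone much further. The typical Galois group was found by Jouve, Kowalski and Zywina~\cite{JKZ} for arithmetic groups, and by Lubotzky and Rosenzweig~\cite{LR} for finitely generated linear groups in characteristic zero whose Zariski closure has no central torus. Bary-Soroker and Garzoni~\cite{BG} proved exponential decay for thin sets defined by ramified covers, for walks on finitely generated dense subgroups of semisimple groups over number fields. The constants in these results depend on the walk. For \emph{subvarieties}, Becker and Breuillard~\cite{BB1} recently obtained a bound valid for arbitrary steps and uniform in their law, and they used it to prove uniform expansion modulo almost all primes~\cite{BB2}.

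The results on Galois groups and thin sets are proved by sieving with primes of size exponential in the number $k$ of steps. On $SL(n,\Q)$ there may be no such prime to sieve with. Indeed, give mass comparable to $j^{-3/2}$ to a matrix having all primes up to $\exp(j^2)$ in its denominators. With probability tending to $1$, one of the first $k$ steps then has no reduction modulo any prime below $\exp(k^2)$. In this paper we show that exponential decay holds nevertheless, with the same uniformity as for subvarieties.

\medskip
We first give the statement for the groups of~\cite{J}. Let $G$ be $SL(n)$ with $n\geqslant2$, or $SO(Q)$ for a nondegenerate quadratic form $Q$ over $\Q$ in $n\geqslant5$ variables. Let $\alpha$ belong to $GL(n,\Q)$ in the first case and to $G(\Q)$ in the second. Given \emph{any} probability measure $\mu$ on $G(\Q)$, set
$$
X_k=\alpha\,\xi_1\cdots\xi_k\,,
$$
where the $\xi_i$ are independent with law $\mu$. Following~\cite{BB1}, put
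\begin{equation}\label{beta}
\beta(\mu)=1-\sup_{g,L}\mu(gL)\,,
\end{equation}
where $gL$ runs over the cosets of proper algebraic subgroups of $G$. We also write $\beta(\xi)$ when $\xi$ has law $\mu$. This number is positive as soon as the support of $\mu$ is symmetric and generates a Zariski dense subgroup (Lemma~\ref{dense}), and so for all the walks of~\cite{J}.

The reduced characteristic polynomial $\det(t-g)_{red}$ is $\det(t-g)$, divided by $t-1$ when $G=SO(Q)$ and $n$ is odd. For $G=SL(n)$, let $W_G=\mathfrak{S}_n$. For $G=SO(Q)$, let $W_G$ be the group $W(B_l)$ of signed permutations of $l=\lfloor n/2\rfloor$ letters, unless $n$ is even and $(-1)^l\det Q$ is a square. In that case, let it be the subgroup $W(D_l)$ of elements with an even number of sign changes.

\begin{theorem}\label{sample}
There exist $c>0$, depending only on $n$, and $C$, depending only on $G$, such that for all $\mu$, all $\alpha$ and all $k\geqslant1$,
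$$
\PP\bigl(\det(t-X_k)_{red}\text{ is reducible or does not have Galois group }W_G\bigr)\leqslant C\exp(-c\beta(\mu)k)
$$
and
$$
\PP\bigl(\text{some entry of }X_k\text{ is a square in }\Q\bigr)\leqslant C\exp(-c\beta(\mu)k)\,.
$$
\end{theorem}

The exception $W(D_l)$, which occurs for hyperbolic forms, is missing from the arXiv version of~\cite[Th.~17]{J}; it agrees with~\cite{JKZ}.

Theorem~\ref{sample} is a special case of our main result, Theorem~\ref{main}. There $G$ is any connected semisimple group over a finitely generated field of characteristic zero, the exceptional set $\Theta$ is any thin set defined by ramified covers, and the steps are merely independent. The conclusion is
$$
\PP(\xi_1\cdots\xi_k\in\Theta)\leqslant C\exp\Bigl(-c\sum_{i=1}^k\beta(\xi_i)\Bigr)\,,
$$
where $c$ depends only on $\dim G$, and $C$ does not depend on the steps.

\medskip
The Diophantine input is the Bombieri--Lang statement over $\Q$ (Theorem~\ref{BL}). We quote it from the December 2026 preprint~\cite{OAI}, whose proof we have not checked. A reader who prefers to wait for that work to be refereed should read Theorems~\ref{sample} and~\ref{main} as consequences of Theorem~\ref{BL}. Section~\ref{geometry} and the appendix do not depend on it. The appendix shows that the sieve alone already allows all primes to be inverted, under a weak moment condition and without uniformity.

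The passage from Bombieri--Lang to uniform bounds in Section~\ref{points} follows Caporaso, Harris and Mazur~\cite{CHM}, Abramovich and Voloch~\cite{Ab,AV} and Pacelli~\cite{Pa}. Such bounds for curves have been combined with the argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} to study sumsets and squares (see~\cite{CG,AABL}), and Section~\ref{proofs} adapts that idea to groups. The new ingredient is the geometry of Section~\ref{geometry}. It applies to covers which need not be Galois, and it uses a number of translates depending only on $\dim G$.

\section{Estimates for rational points in families}\label{points}

All fields have characteristic zero. A geometrically integral variety is \emph{of general type} if a smooth projective model of it has a big canonical divisor. A \emph{cover} of a normal integral variety $A$ is a finite surjective morphism onto $A$ from a normal integral variety. Let $Z\ra A$ be dominant, with $Z$ normal and integral. The \emph{normalization of $A$ in $Z$} is the cover $A'\ra A$ whose function field is the algebraic closure of that of $A$ in that of $Z$. The morphism factors through $A'$, and the generic fibre of $Z\ra A'$ is geometrically integral.

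\subsection{The Bombieri--Lang property}

\begin{definition}
A field $F$ has \emph{Property (BL)} if $Y(F)$ is not Zariski dense in $Y$ whenever $Y$ is a geometrically integral $F$-variety of general type and of positive dimension.
\end{definition}

\begin{theorem}[\cite{OAI}]\label{BL}
The field $\Q$ has Property (BL).
\end{theorem}

We use nothing else from~\cite{OAI}. We also need two geometric theorems, stated over an algebraically closed field for a dominant morphism $Z\ra B$ of integral varieties whose generic fibre is geometrically integral and of general type.
\begin{itemize}
\item (Viehweg~\cite{Vi}) If $B$ is of general type, then so is $Z$.
\item (Abramovich~\cite{Ab}) If $\dim Z>\dim B$, then for some $q\geqslant1$ the component of the fibre power $Z^q_B$ which dominates $B$ admits a dominant rational map to a variety of general type and of positive dimension.
\end{itemize}

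\begin{lemma}\label{finite}
Property (BL) passes to finite extensions.
\end{lemma}

\begin{proof}
We first check that, over $\C$, an integral subvariety $Z$ of a product $Y_1\times\cdots\times Y_e$ of varieties of general type is of general type if it dominates each factor. By induction on $e$, the closure $Z'$ of its image in $Y_1\times\cdots\times Y_{e-1}$ is of general type. The component through a very general point of $Z$ of a fibre of $Z\ra Z'$ is a subvariety of $Y_e$ through a very general point, so it is of general type. Viehweg's theorem, applied after Stein factorization, proves the claim. It then holds over every algebraically closed field.

Now suppose $F$ has (BL), let $F'/F$ be finite, and let $Y$ be a counterexample over $F'$, which we may take affine. The Weil restriction of $Y$ to $F$ is geometrically the product of the conjugates of $Y$. The closure of its set of $F$-points has an irreducible component $Z$ which dominates $Y$. Since $Z(F)$ is dense, $Z$ is geometrically integral. Being defined over $F$, it dominates every conjugate of $Y$. Hence it is of general type and of positive dimension, a contradiction.
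\end{proof}

\begin{lemma}\label{power}
Suppose $F$ has (BL). Let $Z\ra B$ be a flat morphism of integral $F$-varieties whose generic fibre is geometrically integral, of general type and of positive dimension. Then, for some $q$, the $F$-points of the integral variety $Z^q_B$ are not Zariski dense.
\end{lemma}

\begin{proof}
If $B$ is not geometrically integral, $B(F)$ is not dense and we are done. Otherwise, the map given by Abramovich's theorem is defined over a finite extension of $F$, to which Lemma~\ref{finite} applies.
\end{proof}

\begin{proposition}\label{fg}
Every finitely generated field of characteristic zero has Property (BL).
\end{proposition}

\begin{proof}
By Theorem~\ref{BL} and Lemma~\ref{finite}, it is enough to pass from $F$ to $F(t)$. Let $Y$ be of general type and of positive dimension over $F(t)$. Write it as the generic fibre of a flat morphism $Z\ra B$, with $B$ open in the affine line. Take $q$ as in Lemma~\ref{power}, and let $E\neq Z_B^q$ be the closure of $Z^q_B(F)$. A point of $Y^q(F(t))$ is a rational section of $Z^q_B\ra B$. It sends all but finitely many points of the infinite set $B(F)$ into $E$, so it lies in $E$. Thus $Y(F(t))^q$ is not dense in $Y^q$, and $Y(F(t))$ is not dense in $Y$.
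\end{proof}

\subsection{Upper bounds for the degree of the exceptional locus}

\begin{proposition}\label{uniform}
Let $F$ be finitely generated, and let $A$, $B$ be smooth geometrically integral affine $F$-varieties with $\dim A>0$. Let $Z\ra B\times A$ be a cover such that the components of the geometric generic fibre of $Z\ra B$ are of general type. Then there exist a nonzero $\Psi\in F[B]$ and a finite dimensional subspace $\mt{F}\subset F[A]$ with the following property. For each $b\in B(F)$ with $\Psi(b)\neq0$, some nonzero element of $\mt{F}$ vanishes on the image of $Z_b(F)$ in $A$.
\end{proposition}

\begin{proof}
Let $B'$ be the normalization of $B$ in $Z$, and $e$ its degree over $B$. Replacing $B$ by a principal open subset, we may assume that $B'\ra B$ is \'etale and $Z\ra B'$ is flat. Apply Lemma~\ref{power} to $Z\ra B'$. The variety $Z^q_{B'}$ has the same dimension as $B\times A^q$, so the image of its $F$-points in $B\times A^q$ is not dense. That image is therefore annihilated by a nonzero
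$$
\Phi\in F[B]\otimes\mt{F}_0^{\otimes q}\,,
$$
where $\mt{F}_0\subset F[A]$ is a finite dimensional subspace containing $1$. Let $\Psi\in F[B]$ be a nonzero coordinate of $\Phi$ in a basis of $\mt{F}_0^{\otimes q}$.

Suppose $\Psi(b)\neq0$. Let $b'\in B'(F)$ lie above $b$, and let $E$ be the image of $Z_{b'}(F)$ in $A$. The nonzero tensor $\Phi(b,\cdot)$ vanishes on $E^q$. As a tensor power of an injective linear map is injective, some nonzero element of $\mt{F}_0$ vanishes on $E$. There are at most $e$ points $b'$, so we can take for $\mt{F}$ the span of the products of $e$ elements of $\mt{F}_0$.
\end{proof}

\section{Fibre products of translated covers}\label{geometry}

This section is purely geometric. Throughout it, $G$ is a nontrivial connected semisimple group of adjoint type, and $H=G\times G$ acts on $G$ by $(a,b)\cdot x=axb^{-1}$. For a cover $\pi:V\ra G$ and $h\in H$, the \emph{translate} $V^h$ is $V$ equipped with the map $h^{-1}\circ\pi$. Thus $(V^h)^g=V^{hg}$.

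Given covers $\pi_i:V_i\ra G$ for $1\leqslant i\leqslant s$, the varieties $V_1^{h_1}\times_G\cdots\times_GV_s^{h_s}$ are the fibres over $H^s$ of the \emph{total space}
\begin{equation}\label{total}
\mt{Z}=\Bigl\{(h,x,v)\in H^s\times G\times\prod_iV_i\ \Big|\ \pi_i(v_i)=h_i\cdot x\text{ for all }i\Bigr\}\,.
\end{equation}
Solving for the first coordinate of each $h_i$ gives $\mt{Z}\simeq G\times\prod_i(G\times V_i)$. If the $V_i$ are geometrically integral, $\mt{Z}$ is therefore normal and geometrically integral, and it is a cover of $H^s\times G$.

Until Section~\ref{arbitrary} we work over $\C$ and write $d=\dim G$.

\subsection{Review of the wonderful compactification}
Let $\ov{G}$ be the compactification of De Concini and Procesi~\cite{DP}. It is a smooth projective $H$-variety, and $\partial_G=\ov{G}\setminus G$ is a simple normal crossings divisor. Moreover,
\begin{equation}\label{loghom}
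\mathrm{Lie}(H)\otimes\mt{O}_{\ov{G}}\ra T_{\ov{G}}(-\log\partial_G)\quad\text{is surjective}
\end{equation}
(see~\cite{Br}). This can be read on the big cell, whose translates cover $\ov{G}$: it is the product of two opposite maximal unipotent subgroups and of an affine space, on which a maximal torus acts in the standard way.

A \emph{model} of a cover $Y\ra G$ is a smooth projective variety $\ov{Y}$ birational to $Y$, such that the induced map $f:\ov{Y}\ra\ov{G}$ is a morphism and the reduced divisor $\partial_Y=f^{-1}(\partial_G)$ has simple normal crossings. The determinant of $f^*\Omega_{\ov{G}}(\log\partial_G)\ra\Omega_{\ov{Y}}(\log\partial_Y)$ defines an effective divisor $R_Y$, and
\begin{equation}\label{R}
R_Y\sim K_{\ov{Y}}+\partial_Y-f^*(K_{\ov{G}}+\partial_G)\,.
\end{equation}

\subsection{Covers with a corner}
We say that a cover $Y\ra G$ \emph{has a corner} if, at some smooth point of $Y$, it is given in local analytic coordinates by
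$$
(u_1,\ldots,u_d)\mapsto(x_1,\ldots,x_d)=(u_1^{e_1},\ldots,u_d^{e_d})\,,\qquad\text{with all }e_j\geqslant2\,.
$$
One such point forces global positivity, with a constant that does not depend on the cover.

\begin{lemma}\label{positive}
If $Y\ra G$ has a corner, then $K_{\ov{Y}}+(2d+3)R_Y$ is big on every model $\ov{Y}$.
\end{lemma}

\begin{proof}
Write $R=R_Y$. Put $\lambda=(1/e_1,\ldots,1/e_d)$ and give $u_j$ the weight $1/e_j$. Since $Y$ is affine, there is a regular function $z$ on $Y$ whose expansion at the corner is $u_1\cdots u_d$ plus terms of higher weight. This function is integral over $\C[G]$, hence regular on $f^{-1}(G)$. So $z\in H^0(\ov{Y},E)$ for some positive multiple $E$ of $\partial_Y$.

A left invariant vector field $\delta$ on $G$ extends to a logarithmic vector field on $\ov{G}$. By Cramer's rule, its lift to $\ov{Y}$ is locally $\rho^{-1}\eta$, where $\rho$ is an equation of $R$ and $\eta$ is a section of $T_{\ov{Y}}(-\log\partial_Y)$. Now $\eta$ preserves $\mt{O}(E)$, and
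$$
\delta(\rho^{-a}\phi)=\rho^{-a-1}\eta(\phi)-a\rho^{-a-2}\eta(\rho)\phi\,.
$$
Hence $\delta$ maps $\mt{O}(E+aR)$ into $\mt{O}(E+(a+2)R)$. Let $\delta_j$ be the left invariant field equal to $\partial/\partial x_j$ at $x=0$. For $N\geqslant1$ we obtain $b=\binom{N+d}{d}$ sections
$$
z_i=\delta_1^{i_1}\cdots\delta_d^{i_d}z\in H^0(\ov{Y},E+2NR)\,,\qquad|i|=i_1+\cdots+i_d\leqslant N\,.
$$

We claim that their $N$-jets at a general point are linearly independent. Substitute $x=\eps y$, with $\eps>0$ and $y$ near $(1,\ldots,1)$, taking the principal value of $u_j=(\eps y_j)^{1/e_j}$. As $\eps\ra0$, the function $\eps^{-|\lambda|}z$ tends uniformly to $y^\lambda$, and $\eps\delta_j$ tends to $\partial/\partial y_j$. Therefore
$$
\eps^{|i|-|\lambda|}z_i\longrightarrow(\partial/\partial y)^iy^\lambda=c_i\,y^{\lambda-i}\,,
$$
together with all derivatives. Here $c_i\neq0$, because no $\lambda_j$ is an integer. The limits are $y^\lambda$ times a basis of the polynomials of degree at most $N$ in the local coordinates $1/y_1,\ldots,1/y_d$, so their $N$-jets are independent. Taking $\eps$ small proves the claim.

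The bundle of $N$-jets of $M=\mt{O}(E+2NR)$ has rank $b$, and it has a filtration with quotients $\mathrm{Sym}^j\Omega_{\ov{Y}}\otimes M$ for $0\leqslant j\leqslant N$. Its determinant has class
$$
\binom{N+d}{d+1}K_{\ov{Y}}+b(E+2NR)=\frac{bN}{d+1}\Bigl(K_{\ov{Y}}+2(d+1)R+\frac{d+1}{N}E\Bigr)\,.
$$
By the claim, the exterior product of the jets of the $z_i$ is a nonzero section of this determinant. Letting $N\ra\infty$, we find that $K_{\ov{Y}}+2(d+1)R$ is pseudoeffective.

Finally $h^0(E+2NR)\geqslant b\geqslant N^d/d!$, while $h^0(E+2NR)-h^0(2NR)=O(N^{d-1})$. So $R$ is big, and the lemma follows.
\end{proof}

\subsection{Adding up the ramification}
The next proof rests on a logarithmic variant of Kleiman's transversality argument~\cite{Kl}.

\begin{lemma}\label{product}
Let $s=2d+4$, and let $Y_1,\ldots,Y_s$ be covers of $G$, each having a corner. For $g$ in a dense Zariski open subset of $H^s$, every irreducible component of $Y_1^{g_1}\times_G\cdots\times_GY_s^{g_s}$ is of general type.
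\end{lemma}

\begin{proof}
Choose models $f_i:\ov{Y}_i\ra\ov{G}$, with canonical, boundary and ramification divisors $K_i$, $\partial_i$, $R_i$. Let $\ov{\mt{Z}}$ be a smooth variety birational to the total space~(\ref{total}), with a projective morphism $q=(q_i):\ov{\mt{Z}}\ra H^s$ and morphisms $f:\ov{\mt{Z}}\ra\ov{G}$ and $p_i:\ov{\mt{Z}}\ra\ov{Y}_i$ extending the projections. We may assume that $\partial=f^{-1}(\partial_G)$ has simple normal crossings. We have
\begin{equation}\label{action}
f_i(p_i(w))=q_i(w)\cdot f(w)\qquad(w\in\ov{\mt{Z}})\,.
\end{equation}
Over a dense open subset of $H^s$, the map $q$ and its restrictions to the strata of $\partial$ are smooth. Over that subset, $q^*\Omega_{H^s}\ra\Omega_{\ov{\mt{Z}}}(\log\partial)$ is injective at every point. After shrinking the subset, the components of $q^{-1}(g)$ are models of the components in the statement. Fix one of them, $\ov{Z}$, with boundary $\partial_Z$.

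Let $\mt{N}$ be the bundle on $\ov{Z}$ formed by the $s$-tuples in $f^*\Omega_{\ov{G}}(\log\partial_G)$ with sum zero. Pulling back the $i$-th entry by $g_i^{-1}\circ f_i$ gives a map
\begin{equation}\label{bundle}
\mt{N}\ra\bigoplus_ip_i^*\Omega_{\ov{Y}_i}(\log\partial_i)\,.
\end{equation}
We claim that it is injective at every point $w\in\ov{Z}$. Let $(\eta_i)$ be in its kernel, and put $x=f(w)$. Let $\eta_i'$ be the logarithmic covector at $g_i\cdot x$ obtained by translating $\eta_i$. Its pull-back by the action $H\times\ov{G}\ra\ov{G}$, at the point $(g_i,x)$, has the form $(\theta_i,\eta_i)$, where $\theta_i$ is a covector of $H$ at $g_i$. By~(\ref{loghom}), $\theta_i=0$ only if $\eta_i=0$. Since $f_i^*\eta_i'=0$ at $p_i(w)$, the identity~(\ref{action}) gives
$$
q_i^*\theta_i+f^*\eta_i=0\qquad\text{in the fibre of }\Omega_{\ov{\mt{Z}}}(\log\partial)\text{ at }w\,.
$$
Summing over $i$, we get $\sum_iq_i^*\theta_i=0$. So all $\theta_i$ vanish, which proves the claim.

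The cokernel of~(\ref{bundle}) is thus a vector bundle of rank $d$. The sum of the pull-backs by the $p_i$ maps it to $\Omega_{\ov{Z}}(\log\partial_Z)$, and this map is generically an isomorphism. Write $D\succeq D'$ when $D-D'$ is linearly equivalent to an effective divisor. Taking determinants and using~(\ref{R}), we obtain for each $i$
$$
K_{\ov{Z}}+\partial_Z\succeq\sum_jp_j^*(K_j+\partial_j)-(s-1)f^*(K_{\ov{G}}+\partial_G)\sim p_i^*(K_i+\partial_i)+\sum_{j\neq i}p_j^*R_j\,.
$$
The reduced divisor $\partial_Z$ has the same support as $p_i^*\partial_i$, so $K_{\ov{Z}}\succeq p_i^*K_i+\sum_{j\neq i}p_j^*R_j$. Summing over $i$ gives
$$
sK_{\ov{Z}}\succeq\sum_ip_i^*\bigl(K_i+(s-1)R_i\bigr)\,.
$$
The maps $p_i:\ov{Z}\ra\ov{Y}_i$ are generically finite, so each term on the right is big by Lemma~\ref{positive}.
\end{proof}

\subsection{Arbitrary ramified covers}\label{arbitrary}
Now let $G$ be defined over a finitely generated field $F\subset\C$. Let $\pi:V\ra G$ be a geometrically integral cover over $F$ which is \emph{ramified}, that is, not \'etale. By purity, its branch locus $\Delta$ is a nonempty divisor. Write $G=G_1\times G_2$, where $G_2$ is the product of the geometric simple factors which preserve $\Delta$ by translation. This decomposition is defined over $F$, and $\Delta=\Delta_1\times G_2$. From now on we put $d=\dim G_1$, which is positive. The group $H$ acts on $G_1$ through $G_1\times G_1$.

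\begin{lemma}\label{corner}
For $(h_0,\ldots,h_d)$ in a nonempty subset of $H^{d+1}(\C)$, open in the usual topology, some component of $V^{h_0}\times_G\cdots\times_GV^{h_d}$ admits a dominant rational map, compatible with $G\ra G_1$, to a cover of $G_1$ having a corner.
\end{lemma}

\begin{proof}
Consider the translates $h^{-1}\Delta_1$ having $1$ as a smooth point. The intersection of their tangent spaces at $1$ is stable under conjugation, so it is an ideal of $\mathrm{Lie}(G_1)$. The left invariant vector fields in this ideal are tangent to $\Delta_1$, so the corresponding normal subgroup preserves $\Delta_1$. By the definition of $G_1$, the ideal is zero.

We can therefore choose $h_1,\ldots,h_d$ so that the $h_j^{-1}\Delta_1$ are smooth and meet transversally at a point $x$, and then $h_0$ so that $x\notin h_0^{-1}\Delta_1$. By the implicit function theorem, such a point exists for all nearby tuples too. Take coordinates at $x$ in which $h_j^{-1}\Delta_1=\{x_j=0\}$ for $1\leqslant j\leqslant d$.

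Let $U=G_1\setminus\bigcup_{j=0}^dh_j^{-1}\Delta_1$, and let $\Lambda$ be the abelian group $\pi_1(G_2(\C))$. The group $\pi_1(U)\times\Lambda$ acts transitively on the set $\Omega_j$ of sheets of $V^{h_j}$. Let $\sigma_j$ be the loop around $\{x_j=0\}$ near $x$. It acts trivially on $\Omega_i$ for $i\neq j$. It acts nontrivially on $\Omega_j$, since $V$ is normal and branched along $\Delta$. Choose any $\omega_0\in\Omega_0$, and for $j\geqslant1$ choose $\omega_j\in\Omega_j$ in a cycle of $\sigma_j$ of length $e_j\geqslant2$. The orbit $\Omega$ of $\omega=(\omega_0,\ldots,\omega_d)$ defines a component of the fibre product. This component dominates the cover $Y\ra G_1$ defined by the $\pi_1(U)$-set $\Omega/\Lambda$.

Suppose that $\sigma=\sigma_1^{a_1}\cdots\sigma_d^{a_d}$ satisfies $\sigma\omega=\gamma\omega$ with $\gamma\in\Lambda$. Then $\gamma$ fixes $\omega_0$ and, being central, acts trivially on $\Omega_0$. Translations of $G_2$ are homotopic to the identity, so $\gamma$ acts trivially on every $\Omega_j$. Hence $\sigma\omega=\omega$, which means that $e_j$ divides $a_j$ for all $j$. The stabilizer of the class of $\omega$ in the local fundamental group $\Z^d$ is thus $\prod_je_j\Z$. Since $Y$ is normal, it is given by $x_j=u_j^{e_j}$ at the corresponding point.
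\end{proof}

\begin{proposition}\label{gentype}
Let $r=2(d+1)(d+2)$, let $\mt{Z}$ be the total space~(\ref{total}) for $r$ copies of $V$, and let $\mt{Z}_1$ be the normalization of $H^r\times G_1$ in $\mt{Z}$. Then the components of the geometric generic fibre of $\mt{Z}_1\ra H^r$ are of general type.
\end{proposition}

\begin{proof}
These components are conjugate, so it is enough to treat one of them, over one point of $H^r(\C)$ generic over $F$. They are the normalizations of $G_1$ in the components of the corresponding fibre of $\mt{Z}$.

Put $s=2d+4$. Choose a point $(h_{i,j})$, with $1\leqslant i\leqslant s$ and $0\leqslant j\leqslant d$, which is generic over $F$ and whose rows lie in the open set of Lemma~\ref{corner}. This is possible because $F$ is countable. The $i$-th row gives a component $V_i'$ dominating a cover $Y_i$ of $G_1$ with a corner. Next choose $(g_i)\in H^s(\C)$ generic over $F((h_{i,j}))$, and such that Lemma~\ref{product} applies to the covers $Y_i^{g_i}$ of $G_1$.

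The point $(h_{i,j}g_i)\in H^r(\C)$ is generic over $F$. The fibre of $\mt{Z}$ above it has a component $Z$ which dominates each $(V_i')^{g_i}$. So $Z$ dominates a component of $Y_1^{g_1}\times_{G_1}\cdots\times_{G_1}Y_s^{g_s}$. The normalization of $G_1$ in $Z$ is then generically finite over a variety of general type, and so it is of general type.
\end{proof}

\section{Statement and proof of the main result}\label{proofs}

Let $F$ be a finitely generated field of characteristic zero, and $G\subset GL(n)$ a connected semisimple $F$-group. We call $\Theta\subset G(F)$ \emph{strongly thin} if it is contained in the union of a proper closed subset of $G$ and of finitely many sets $\pi(V(F))$, where $\pi:V\ra G$ is a ramified cover. When $G$ is simply connected, these are exactly the thin sets in the sense of Serre~\cite{Se}.

As in the work of Prasad and Rapinchuk (see~\cite{PR}), an element $g\in G(F)$ is \emph{generic} if it is regular semisimple and the image of $\Gal(\ov{F}/F)$, acting on the characters of the maximal torus containing $g$, contains the Weyl group.

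For a random variable $U$ with values in $G(F)$, we define $\beta(U)$ by~(\ref{beta}), and we put
$$
\kappa_D(U)=\sup_f\PP(f(U)=0)\,,
$$
where $f$ runs over the nonzero elements of $F[G]$ of degree at most $D$ in the matrix entries.

\begin{theorem}\label{main}
Let $m=\dim G$ and $r=2(m+1)(m+2)$, and let $\Theta\subset G(F)$ be strongly thin. There exist $c>0$, depending only on $m$, and $C$, $D$, depending only on $F$, $G$ and $\Theta$, such that the following hold.
\par(i) For all independent random variables $U_1$, $U_2$, $U_3$ with values in $G(F)$,
$$
\PP(U_1U_2U_3\in\Theta)\leqslant C\bigl(\kappa_D(U_1)+\kappa_D(U_2)+\kappa_D(U_3)\bigr)^{1/r}\,.
$$
\par(ii) For all $k\geqslant1$ and all independent random variables $\xi_1,\ldots,\xi_k$ with values in $G(F)$,
$$
\PP(\xi_1\cdots\xi_k\in\Theta)\leqslant C\exp\Bigl(-c\sum_{i=1}^k\beta(\xi_i)\Bigr)\,.
$$
\par(iii) The bound of (ii), with $C$ depending only on $F$ and $G$, also holds for the probability that $\xi_1\cdots\xi_k$ is not generic.
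\end{theorem}

\begin{remarks}
$(i)$ Suppose the steps have a common law whose support generates a Zariski dense subgroup. Grouping them in blocks and using Lemma~\ref{dense}, we get exponential decay with no further hypothesis. In particular, the walk almost surely visits $\Theta$ only finitely many times.

$(ii)$ The exponent has the right order of magnitude. Fix $\nu$ with $\beta(\nu)>0$, and let $\mu=(1-p)\delta_1+p\nu$ with $p\leqslant1/2$. Then $\beta(\mu)\geqslant p\beta(\nu)$, and the product equals $1$ with probability at least $\exp(-2pk)$. Ramification cannot be dispensed with, since the image of the rational points under an isogeny is a dense subgroup. We do not determine the best value of $c$, and the proof gives no explicit value of $C$.

$(iii)$ The second part of~\cite[Th.~17]{J} concerns formul\ae\ which fail on a positive proportion of the points modulo each prime in a set of positive density. Its proof reduces the formula modulo primes, which is legitimate for positive existential formul\ae. On $SL(n)$, such a formula defines a thin set. Indeed, it describes the image of a morphism $Y\ra SL(n)$, and we can cut $Y$ into normal integral pieces. By the Lang--Weil estimate, no dominant piece has a geometrically integral generic fibre. So each dominant piece factors through a cover of degree at least $2$.
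\end{remarks}

\subsection{Anti-concentration on subvarieties}
We use the following result of Becker and Breuillard~\cite[Th.~1.3]{BB1}.

\begin{theorem}[Becker--Breuillard]\label{BB}
Let $G\subset GL(n,\C)$ be connected and semisimple, and let $Y$ be a proper closed subvariety. For independent random variables $\xi_1,\ldots,\xi_k$ with values in $G$,
$$
\PP(\xi_1\cdots\xi_k\in Y)\leqslant(1+\dim Y)^{1/2}\deg(Y)\exp\Bigl(-c_0\sum_{i=1}^k\beta(\xi_i)\Bigr)\,,
$$
where $c_0>0$ depends only on $n$.
\end{theorem}

There are finitely many complex semisimple groups of each dimension, so $c_0$ can be taken to depend only on $\dim G$. For variables with values in $G(F)$, the number $\beta$ does not change when $F$ is extended: in~(\ref{beta}) one may take $g\in G(F)$ and replace $L$ by the Zariski closure of $L\cap G(F)$.

\begin{lemma}\label{dense}
Suppose the support of $\mu$ generates a Zariski dense subgroup of $G$. For some $l\geqslant1$, the support of $\mu^{*l}$ contains a finite set $\Sigma$ such that $\Sigma^{-1}\Sigma$ generates a Zariski dense subgroup. In particular $\beta(\mu^{*l})>0$. If the support of $\mu$ is symmetric, one can take $l=1$.
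\end{lemma}

\begin{proof}
By~\cite[Th.~3]{Ti}, a finite subset $S$ of the support generates a dense subgroup. In the symmetric case take $S$ symmetric; then $S^{-1}S$ generates a subgroup of index at most $2$ in $\langle S\rangle$, which is still dense.

In general, let $L_l$ be the Zariski closure of the group generated by $(S^l)^{-1}S^l$. Then $L_l\subset L_{l+1}$, and $s^{-1}L_ls\subset L_{l+1}$ for $s\in S$. So the identity components of the $L_l$ are eventually equal to a normal subgroup $N$ of $G$. The union of the finite groups $L_l/N$ is virtually abelian by the Jordan--Schur theorem. Its Zariski closure $M$ is normal in $G/N$, hence finite. The image of $S$ lies in one coset of $M$, so the semisimple group $(G/N)/M$ is abelian. Thus $N=G$, and we take $\Sigma=S^l$ with $l$ large.

No coset of a proper algebraic subgroup contains $\Sigma$, so $\beta(\mu^{*l})\geqslant\min_{s\in\Sigma}\mu^{*l}(s)$.
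\end{proof}

\subsection{Proof of the main Theorem}
\emph{(i)} If $\Theta$ is a proper closed subset, conditioning on $U_1$ and $U_3$ gives the bound $\kappa_D(U_2)$ for a suitable $D$. So we may assume that $\Theta=\pi(V(F))$ for one ramified cover. We may also assume that $V$ is geometrically integral, since otherwise the normal variety $V$ has no rational point. The composite of $\pi$ with the isogeny onto the adjoint group is still ramified, and functions of bounded degree pull back to functions of bounded degree. So we may take $G$ adjoint. Finally, it is enough to prove the inequality with the integer $r$ of Proposition~\ref{gentype}, which is at most that of the statement.

Apply Proposition~\ref{uniform} to the cover $\mt{Z}_1\ra H^r\times G_1$. If $h\in H^r(F)$ and $x\in G(F)$ satisfy $h_j\cdot x\in\Theta$ for all $j$, then $(h,x)$ lifts to $\mt{Z}(F)$, so its image in $H^r\times G_1$ lifts to $\mt{Z}_1(F)$. Writing $h_j=(a_j,b_j^{-1})$, we obtain a nonzero $\Psi\in F[G^{2r}]$ and an integer $D$ with the following property: whenever $\Psi(a_1,b_1,\ldots,a_r,b_r)\neq0$, the set
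\begin{equation}\label{common}
\{x\in G(F)\mid a_jxb_j\in\Theta\text{ for }1\leqslant j\leqslant r\}
\end{equation}
lies in the zero set of a nonzero function of degree at most $D$. Increase $D$ so that $\Psi$ has degree at most $D$ in each of its $2r$ matrix variables.

Let $A_1,\ldots,A_r$ be copies of $U_1$ and $B_1,\ldots,B_r$ copies of $U_3$, all independent of each other and of $U_2$. Substitute them in $\Psi$ one at a time. A nonzero function can become identically zero only if the substituted variable is a zero of a chosen nonzero coefficient. Hence
$$
\PP\bigl(\Psi(A_1,B_1,\ldots,A_r,B_r)=0\bigr)\leqslant r\kappa_D(U_1)+r\kappa_D(U_3)\,.
$$
By Jensen's inequality and the property of~(\ref{common}),
\begin{align*}
\PP(U_1U_2U_3\in\Theta)^r&\leqslant\EE\bigl(\PP(U_1U_2U_3\in\Theta\mid U_2)^r\bigr)\\
&=\PP(A_jU_2B_j\in\Theta\text{ for all }j)\leqslant r\kappa_D(U_1)+r\kappa_D(U_3)+\kappa_D(U_2)\,.
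\end{align*}

\medskip
\emph{(ii)} Put $b=\sum_i\beta(\xi_i)$. As $0\leqslant\beta\leqslant1$, we can cut the sequence of steps into three consecutive blocks, on each of which the $\beta(\xi_i)$ add up to at least $b/3-1$. Let $U_1$, $U_2$, $U_3$ be the three products. Embedding $F$ in $\C$, we get from Theorem~\ref{BB} that $\kappa_D(U_j)\ll\exp(-c_0b/3)$, with an implied constant depending only on $G$ and $D$. Now (i) gives the result, with $c=c_0/(3r)$.

\medskip
\emph{(iii)} An element which is generic over a finite extension of $F$ is generic over $F$. So we may assume that $G$ has a split maximal torus $T$, with Weyl group $W$. We show that the non-generic elements then form a strongly thin set.

The map $(xT,t)\mapsto xtx^{-1}$ makes $G/T\times T^{reg}$ a Galois \'etale cover, with group $W$, of the open set of regular semisimple elements. The Galois action on the fibre above $g$ is given by the homomorphism $\Gal(\ov{F}/F)\ra W$ which describes the action on the characters of the torus containing $g$. If its image is a proper subgroup $W'$, then $g$ lifts to a rational point of the quotient by $W'$.

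Let $V$ be the normalization of $G$ in that quotient; it has degree at least $2$. Let $\tilde{G}$ be the simply connected cover of $G$, and $\tilde{T}$ the preimage of $T$. The pull-back of $V$ to $\tilde{G}$ is dominated by $G/T\times\tilde{T}^{reg}$, so it is geometrically connected. It cannot be \'etale over $\tilde{G}$, and so $V$ is ramified. Part (ii) now applies.\qed

\subsection{Proof of Theorem~\ref{sample}}
Multiplying a step by a constant does not change $\beta$, and passing to an isogenous quotient does not decrease it.

For the first estimate with $G=SL(n)$, apply Theorem~\ref{main}(iii) in $PGL(n)$ to the images of $\alpha\xi_1,\xi_2,\ldots,\xi_k$. The image of $X_k$ is generic exactly when $X_k$ has distinct eigenvalues and the Galois group acts on them as $\mathfrak{S}_n$.

For $G=SO(Q)$, absorb $\alpha$ in the first step. By Theorem~\ref{main}(ii) and (iii), we may assume that $g=X_k$ is generic and that the roots $\lambda_1^{\pm1},\ldots,\lambda_l^{\pm1}$ of $\det(t-g)_{red}$ are distinct. They are the values at $g$ of the nonzero weights of the standard representation. So the Galois group lies in $W(B_l)$ and contains the Weyl group, which is $W(B_l)$ for odd $n$ and $W(D_l)$ for even $n$. In both cases it is transitive on the roots.

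For even $n$, the Galois group equals $W(D_l)$ exactly when it fixes $\theta=\prod_i(\lambda_i-\lambda_i^{-1})$. We have $\theta^2=(-1)^l\det(g-g^{-1})$. Identify $Q$ with its Gram matrix. Then $Q(g-g^{-1})=Qg-{}^tgQ$ is skew-symmetric, so its determinant is a square. Hence $\theta\in\Q$ exactly when $(-1)^l\det Q$ is a square, and the Galois group is $W_G$.

\medskip
For the second estimate, fix $(i,j)$. If $G=SL(n)$, we may divide a row of $\alpha$ other than the $i$-th by $\det\alpha$, which does not change the $(i,j)$ entry of $X_k$. So in both cases we may assume $\alpha\in G(\Q)$ and absorb it in the first step. By Theorem~\ref{main}(ii), it is enough to show that the double cover $y^2=g_{i,j}$ is ramified. This holds if the divisor of $g_{i,j}$ is nonempty and reduced.

Let $v$ be the $j$-th basis vector. The function $g_{i,j}$ is the pull-back of a nonzero linear form by the smooth map $g\mapsto gv$ onto the orbit of $v$. For $SL(n)$ this orbit is the complement of the origin, and the assertion is clear. For $SO(Q)$ it is the quadric $\{w\neq0\mid Q(w)=Q(v)\}$. The restriction of $Q$ to a hyperplane has rank at least $n-2\geqslant3$, so the hyperplane section is nonempty and reduced.\qed

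\section{Appendix: The sieve with arbitrary denominators}

We record what can be proved without Theorem~\ref{BL}. The argument is the second moment form of the group sieve (see~\cite{LM}), applied after conditioning, so that the primes used may depend on the steps. For a rational matrix $g$, let $\omega(g)$ be the number of primes dividing a denominator of $g$.

\begin{proposition}
Let $G\subset GL(n)$ be a simply connected semisimple group over $\Q$, and let $\Theta\subset G(\Q)$ be thin. Let the $\xi_i$ be independent, with a common law $\mu$ whose support generates a Zariski dense subgroup. There exist $c,C>0$, depending on $\mu$ and $\Theta$, such that for all $k\geqslant1$,
$$
\PP(\xi_1\cdots\xi_k\in\Theta)\leqslant Ce^{-ck}+k\,\PP\bigl(\omega(\xi_1)>e^{ck}\bigr)\,.
$$
In particular, the decay is exponential if $\EE(\omega(\xi_1)^\eps)<\infty$ for some $\eps>0$.
\end{proposition}

\begin{proof}
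We may assume that $\Theta$ is a proper closed subset, or the image of one geometrically integral cover of degree at least $2$. By the Lang--Weil estimate and~\cite[Th.~3.6.2]{Se}, there are $\delta>0$ and a set $\mt{L}$ of primes of positive density with the following property. For $\ell\in\mt{L}$, the reductions of the $\ell$-integral points of $\Theta$ avoid a subset $E_\ell$ of $G(\Z/\ell\Z)$ of density at least $\delta$. Let $\phi_\ell$ be the indicator function of $E_\ell$ minus its mean.

Take $l$ and $\Sigma$ as in Lemma~\ref{dense}, and let $\nu$ be uniform on $\Sigma$. Remove finitely many primes from $\mt{L}$. By strong approximation~\cite{MVW}, the set $\Sigma^{-1}\Sigma$ then generates $G(\Z/\ell\ell'\Z)$ for all distinct $\ell,\ell'\in\mt{L}$. By~\cite[Th.~1]{SV}, the resulting Cayley graphs form an expander family. So $\nu$ acts on functions of mean zero on these groups with norm at most some fixed $\lambda<1$.

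Write $\mu^{*l}=p\nu+(1-p)\nu'$, with $0<p<1$ and $\nu'$ a probability measure. Group the steps in blocks of length $l$. Mark each complete block, of product $g$, with probability $p\nu(g)/\mu^{*l}(g)$, independently. Condition on the marks and on the products of all unmarked blocks. The products of the marked blocks are then independent with law $\nu$. Put $a=p/(2l)$. Outside an event of probability at most $O(e^{-c'k})+k\,\PP(\omega(\xi_1)>e^{ck})$, for some $c'>0$, there are at least $ak$ marked blocks, and at most $ke^{ck}$ primes occur in the denominators of the unmarked products.

For large $k$, we can then find $M\geqslant e^{ck}$ primes of $\mt{L}$ below $e^{2ck}$ which occur in none of these denominators. Write $X=\xi_1\cdots\xi_k$. For two distinct such primes, the unmarked blocks act unitarily, so the conditional expectation satisfies
$$
\bigl|\EE(\phi_\ell(X)\phi_{\ell'}(X))\bigr|\leqslant|G(\Z/\ell\ell'\Z)|^{1/2}\lambda^{ak}\leqslant e^{2cn^2k}\lambda^{ak}\,.
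$$
If $X\in\Theta$, the sum of the $M$ numbers $\phi_\ell(X)$ is at most $-\delta M$. By Chebyshev's inequality, this has conditional probability at most $\delta^{-2}(M^{-1}+e^{2cn^2k}\lambda^{ak})$, which is $O(e^{-ck})$ when $c$ is small enough.
\end{proof}

\begin{thebibliography}{AABL}

\bibitem[Ab]{Ab}
D. Abramovich: \textit{A high fibered power of a family of varieties of general type dominates a variety of general type}, Invent. Math. 128 (1997), 481--494.

\bibitem[AV]{AV}
D. Abramovich and J. F. Voloch: \textit{Lang's conjectures, fibered powers, and uniformity}, New York J. Math. 2 (1996), 20--34.

\bibitem[AABL]{AABL}
N. Alon, O. Angel, I. Benjamini and E. Lubetzky: \textit{Sums and products along sparse graphs}, Israel J. Math. 188 (2012), 353--384.

\bibitem[BG]{BG}
L. Bary-Soroker and D. Garzoni: \textit{Hilbert's irreducibility theorem via random walks}, arXiv:2202.05010.

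\bibitem[BB1]{BB1}
O. Becker and E. Breuillard: \textit{Uniform spectral gaps, non-abelian Littlewood--Offord and anti-concentration for random walks}, arXiv:2512.15364.

\bibitem[BB2]{BB2}
O. Becker and E. Breuillard: \textit{Uniform expansion in finite groups of Lie type}, arXiv:2608.00755.

\bibitem[Br]{Br}
M. Brion: \textit{Log homogeneous varieties}, Proceedings of the XVIth Latin American Algebra Colloquium, Rev. Mat. Iberoamericana (2007), 1--39.

\bibitem[CHM]{CHM}
L. Caporaso, J. Harris and B. Mazur: \textit{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997), 1--35.

\bibitem[CG]{CG}
J. Cilleruelo and A. Granville: \textit{Lattice points on circles, squares in arithmetic progressions and sumsets of squares}, CRM Proc. Lecture Notes 43 (2007), 241--262.

\bibitem[DP]{DP}
C. De Concini and C. Procesi: \textit{Complete symmetric varieties}, Lecture Notes in Math. 996, Springer (1983), 1--44.

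\bibitem[J]{J}
F. Jouve: \textit{The large sieve and random walks on left cosets of arithmetic groups}, arXiv:0811.1793.

\bibitem[JKZ]{JKZ}
F. Jouve, E. Kowalski and D. Zywina: \textit{Splitting fields of characteristic polynomials of random elements in arithmetic groups}, Israel J. Math. 193 (2013), 263--307.

\bibitem[Kl]{Kl}
S. Kleiman: \textit{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem[KST]{KST}
T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an: \textit{On a problem of K. Zarankiewicz}, Colloq. Math. 3 (1954), 50--57.

\bibitem[Ko]{Ko}
E. Kowalski: \textit{The large sieve and its applications}, Cambridge Tracts in Math. 175 (2008).

\bibitem[LM]{LM}
A. Lubotzky and C. Meiri: \textit{Sieve methods in group theory I: powers in linear groups}, J. Amer. Math. Soc. 25 (2012), 1119--1148.

\bibitem[LR]{LR}
A. Lubotzky and L. Rosenzweig: \textit{The Galois group of random elements of linear groups}, Amer. J. Math. 136 (2014), 1347--1383.

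\bibitem[MVW]{MVW}
C. Matthews, L. Vaserstein and B. Weisfeiler: \textit{Congruence properties of Zariski-dense subgroups I}, Proc. London Math. Soc. 48 (1984), 514--532.

\bibitem[OAI]{OAI}
OpenAI: \textit{Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026.

\bibitem[Pa]{Pa}
P. Pacelli: \textit{Uniform boundedness for rational points}, Duke Math. J. 88 (1997), 77--102.

\bibitem[PR]{PR}
G. Prasad and A. Rapinchuk: \textit{Existence of irreducible $\mathbf{R}$-regular elements in Zariski-dense subgroups}, Math. Res. Lett. 10 (2003), 21--32.

\bibitem[Ri]{Ri}
I. Rivin: \textit{Walks on groups, counting reducible matrices, polynomials, and surface and free group automorphisms}, Duke Math. J. 142 (2008), 353--379.

\bibitem[SV]{SV}
A. Salehi Golsefidy and P. Varj\'u: \textit{Expansion in perfect groups}, Geom. Funct. Anal. 22 (2012), 1832--1891.

\bibitem[Se]{Se}
J.-P. Serre: \textit{Topics in Galois theory}, Jones and Bartlett (1992).

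\bibitem[Ti]{Ti}
J. Tits: \textit{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\bibitem[Vi]{Vi}
E. Viehweg: \textit{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1 (1983), 329--353.

\end{thebibliography}
\end{document}
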